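\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sEnd}{{\mathcal E}\!{\it nd}}

\begin{document}

\title{Pencils of Feigin--Odesskii brackets}
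\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exceptional pair on a surface turns anticanonical curves into compatible
Feigin--Odesskii brackets $q_{n,k}$ on $\P^{n-1}$. Markarian and Polishchuk
asked whether any two compatible Feigin--Odesskii brackets arise in this
way, and showed that they do for $k=1$ and for $(n,k)=(5,2)$. We show that
the answer is no in general, already for $q_{8,3}$, and that there are
linear spaces of compatible Feigin--Odesskii brackets of arbitrarily large
dimension. On the other hand, we attach a Weierstrass fibration to any
pencil of such brackets, and show for all $(n,k)$ that the pencil does come
from a surface whenever this fibration is semistable. As an application, we
determine in arbitrary rank which of the linear spaces of Feigin--Odesskii
brackets coming from del Pezzo surfaces of degree at least 2 are maximal.
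\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper goes back to a computation of Odesskii and Wolf
\cite{OW}, who found that the elliptic Poisson brackets $q_{n,1}$ fit into
9-dimensional linear spaces of Poisson brackets. Hua and Polishchuk
\cite{HP} explained this by means of anticanonical curves on Hirzebruch
surfaces, and their explanation produces compatible brackets of type
$q_{n,k}$ for other $k$ as well. Our aim is to determine how far this
accounts for compatibility in general.

We work over $\C$ and fix coprime integers $0<k<n-1$. Let $C$ be a smooth
genus 1 curve with a nonzero differential $\omega$, and let $V$ be a stable
bundle on $C$ of rank $k$ and degree $n$. Feigin and Odesskii \cite{FO}
(see also \cite{Pol98}) constructed a Poisson structure $q_{n,k}$ on the
projective space of lines in $\Ext^1(V,\sO_C)$. By an {\em FO bracket} we
mean the transport of such a structure to a fixed $\P^{n-1}$ along any
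linear isomorphism. Following \cite{MP1}, an {\em FO-subspace} is a linear
space of bivectors whose general member is an FO bracket, and we call it an
{\em FO-pencil} if it has dimension 2. The members of an FO-subspace are
pairwise compatible Poisson structures.

Now let $(\sO_Y,V)$ be an exceptional pair of bundles on a smooth
projective surface $Y$, with $V$ of rank $k$ and $-K_Y\cdot c_1(V)=n$. A
section $\pi$ of $-K_Y$ with smooth zero locus $C$ gives a differential on
$C$ (the residue of $\pi^{-1}$) and a stable bundle $V|_C$ with
$H^0(C,V|_C)=H^0(Y,V)$. By \cite[Thm.~4.4]{HP}, the resulting FO brackets
are the values of a linear map
\begin{equation}\label{eq:kappa}
\kappa:H^0(Y,-K_Y)\to H^0(\P^{n-1},\wedge^2T).
\end{equation}
We say that a space of brackets {\em comes from a surface} if it is the
image under such a map of a linear system with smooth general member.
Polishchuk and Rains \cite{PR} showed that suitable pairs exist on quartic
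del Pezzo surfaces for every $(n,k)$, so that every FO bracket lies in a
5-dimensional FO-subspace.

Markarian and Polishchuk \cite[\S1]{MP2} asked whether, conversely, any two
compatible FO brackets of type $q_{n,k}$ come from a surface. They proved
this for $k=1$ in \cite{MP1}, where they also showed that an FO-subspace
then has dimension at most 10, and for $(n,k)=(5,2)$ in \cite{MP2}. Both
arguments use a projective model of the curve which is special to the case
at hand.

We find that the question has a negative answer. Put $c=\gcd(n,k+1)$, and
suppose that $l=c^2/n$ is an integer greater than 1. Then every FO bracket
of type $q_{n,k}$ lies in an $l$-dimensional FO-subspace in which no two
independent FO brackets come from a surface (Theorem \ref{thm:large}). This
applies to $q_{4l,2l-1}$ for all $l\ge 2$, so there is also no bound on the
dimension of FO-subspaces independent of $(n,k)$. A second construction
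(Theorem \ref{thm:invol}) gives counterexamples when $k^2\equiv 1\pmod n$
and $c\ge 3$, for instance for $q_{15,4}$.

The failure can be located fairly precisely. We show that the Weierstrass
coefficients $g_2$, $g_3$ of $(C,\omega)$ are polynomials of degrees 4 and
6 in the bracket. An FO-pencil thus determines a Weierstrass fibration over
$\P^1$, and we call the pencil {\em semistable} if $g_2$ and $g_3$ have no
common zero on it. Our main positive result (Theorem \ref{thm:main}) is
that for all $(n,k)$, every semistable FO-pencil comes from a rational
elliptic surface. It follows that an FO-subspace containing a semistable
pencil has dimension at most 10 (Corollary \ref{cor:ten}). It also follows
that for a del Pezzo surface $Y$ of degree at least 2, the image of
\eqref{eq:kappa} is a maximal FO-subspace if and only if $V$ is not pulled
back from a blowdown of $Y$ (Theorem \ref{thm:max}). This is the higher
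rank analogue of the maximality theorem \cite[Cor.~C]{MP1} for the
Odesskii--Wolf spaces.

Two things are not attempted here. We do not classify the FO-pencils which
are not semistable, although our examples show that such a classification
must involve more than surfaces. Also, the positive results concern
FO-subspaces, and we do not address whether a space of Poisson structures
containing one FO bracket is automatically an FO-subspace. (For $k=1$ and
$n$ odd, this follows from \cite{PS}.)

\medskip

The paper is arranged as follows. In Section 2, we rewrite the bracket in
terms of Hecke modifications of a bundle of rank $n$, expand it on an
$n$-parameter family of Tate curves, and use the expansion to recover $g_2$
and $g_3$. Section 3 shows that this family accounts for every semistable
degeneration of FO brackets, and that the bundle extends over the Kodaira
fiber of any such degeneration. In Section 4 we glue these local models to
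an exceptional bundle on a weak del Pezzo surface of degree 1, and then
convert it to an exceptional pair. Section 5 contains the counterexamples.
Finally, Section 6 treats larger subspaces, by mapping the pencils through
a given bracket to the weighted projective space of del Pezzo surfaces
through a given elliptic curve.

\section{Elliptic brackets and their invariants}

Let $U=\C^n$, with coordinates $x_i$ indexed by $\Z/n\Z$, let $\P$ be the
space of lines in $U$, and let $G=\PGL(U)$. We write $T\subset G$ for the
diagonal torus and $H\cong(\Z/n\Z)^2$ for the subgroup generated by
$x_i\mapsto x_{i+1}$ and $x_i\mapsto\zeta^ix_i$, $\zeta^n=1$. The group $H$
is its own centralizer in $G$. Let $R=H^0(\P,\wedge^2T)$. This is the
quotient of the space of quadratic bivectors on $U$ by the multiples of the
Euler field, and every element has a unique divergence-free representative.
Let $k'$ be the inverse of $k$ modulo $n$, with $0<k'<n$.

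By \cite[Lem.~2.1]{HP}, the value of the FO bracket at
$\phi\in\Ext^1(V,\sO_C)$ on $s,s'\in\phi^\perp\subset\Hom(\sO_C,V)$ is, up
to a fixed sign, the pairing of $\phi$ with the Massey product of $s$,
$\phi$, $s'$. We may therefore compute it after applying a derived
equivalence. Let $E$ be the moduli space of stable bundles on $C$ of rank
$k$ and degree $n$, with origin $o=[V]$; the determinant identifies it with
the Jacobian of $C$. The Fourier--Mukai transform takes $(\sO_C,V)$ to
$(\sH,\sO_o)$, where $\sH$ is a stable bundle on $E$ of rank $n$, well
defined up to twisting by a line bundle. An element of $\mathrm{SL}_2(\Z)$
taking $(1,0)$ and $(k,n)$ to $(n,e)$ and $(0,1)$ exists only if
$ke\equiv 1\pmod n$, so $\deg\sH\equiv k'$.

\begin{defn}
A {\em framed datum} consists of an elliptic curve $(E,o)$, a nonzero
differential $\omega$, the projectivization $\sP=\P(\sH)$ of a stable
bundle of rank $n$ and degree $k'$ modulo $n$, and an isomorphism
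$\sP_o\cong\P$.
\end{defn}

By \cite{At}, $\sP$ is unique up to isomorphism, and its automorphism group
$\Pic^0(E)[n]$ acts faithfully on $\sP_o$, as a conjugate of $H$. Framed
data thus have no automorphisms, and are parametrized by a smooth variety
$M$, which is fibered in copies of $G/H$ over the open set
$\Delta:=g_2^3-27g_3^2\ne 0$ of the $(g_2,g_3)$-plane. The FO brackets are
the image of an equivariant morphism $\Pi:M\to R$, and a family of triples
$(C,\omega,V)$ with trivialized $H^0(V)$ gives a map to $M$.

The morphism $\Pi$ is easy to describe. Let $u$ be the local coordinate at
$o$ with $du=\omega$, and trivialize $\sH$ near $o$ compatibly with the
framing. For $0\ne x\in U$, the corresponding extension of $\sO_o$ by $\sH$
is the Hecke modification $\sH_x=\sH+\sO\cdot x/u$. Since $\sH$ is stable,
its bundle $\sEnd_0(\sH)$ of traceless endomorphisms has no cohomology. So
for any traceless $N\in\End(U)$ there is an endomorphism $A$ of $\sH$,
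unique up to adding a scalar, which is regular away from $o$ and has an
expansion $A=N/u+A^0+O(u)$.

\begin{lem}\label{lem:hecke}
Let $s,s'\in U^*$ vanish at $x$, and let $A$ correspond to $N=x\otimes s'$.
Then, with a suitable sign convention, $\Pi_x(s,s')=s(A^0x)$.
\end{lem}

\begin{proof}
The map $A:\sH\to\sH_x$ lifts $s':\sH\to\sO_o$. Since $s(x)=0$, the formula
$cx/u+v\mapsto s(v(0))$, for $c\in\C$ and $v\in\sH$, defines an extension
$\tilde s:\sH_x\to\sO_o$ of $s$. The Massey product is $\tilde s\circ A$,
and its value on $x$ is $s(A^0x)$ because $Nx=0$.
\end{proof}

In particular, replacing $\omega$ by $\lambda^{-1}\omega$ multiplies $\Pi$
by $\lambda$.

We now compute this on the Tate curve. Let $\alpha_i\in[0,1)$ be the
fractional part of $-ik'/n$, and put
$d_i=\alpha_i-\alpha_{i+1}-k'/n\in\Z$. Note that
$\alpha_{i+k}=\alpha_i-1/n$ for $i\ne 0$, while $\alpha_0=0$. Given
$0<|q|<1$ and $c_i\in\C^*$, let $\sH$ be the bundle on $\C^*/q^\Z$ whose
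sections are the solutions of
\begin{equation}\label{eq:diff}
f_i(qz)=c_iz^{d_i}f_{i+1}(z),\qquad i\in\Z/n\Z.
\end{equation}
This is the direct image of a line bundle of degree $k'$ under an isogeny
of degree $n$, so is stable. We frame it at $o=1$ by $x_i=f_i(1)$ and take
$\omega=\lambda^{-1}dz/z$. The datum depends on the $c_i$ only up to a
common scalar, and so depends only on $\lambda$ and
\begin{equation}\label{eq:p}
p_0=qc_0/c_k,\qquad p_i=c_i/c_{i+k}\quad(i\ne 0).
\end{equation}
We denote it by $m(\lambda,p)$. Here $p$ is an arbitrary point with nonzero
coordinates in
\[
\Omega=\{p\in\C^n:|p_0p_1\cdots p_{n-1}|<1\},
\]
and $q=\prod_ip_i$. Changing the framing by $\tau\in T$ multiplies $p_i$ by
$\tau_i\tau_{i+1+k}/\tau_{i+1}\tau_{i+k}$. These characters define an
isogeny from $T$ to the torus of $n$-tuples with product 1, so every such
$p$ is $T$-equivalent to a point $(\varpi,\dots,\varpi)$ with
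$\varpi^n=q$.

Write $\saw{t}=t-\lfloor t\rfloor-1/2$ for $t\notin\Z$ and $\saw{t}=0$ for
$t\in\Z$, and put
\[
\beta(j)=\saw{j/n}+\saw{jk'/n},\qquad
\Pi^0=\sum_{i<j}\beta(i-j)\,x_ix_j\,\partial_i\wedge\partial_j.
\]

\begin{prop}\label{prop:formula}
The bracket of $m(\lambda,p)$ is $\lambda\Pi(p)$, where
\begin{equation}\label{eq:formula}
\Pi(p)=\Pi^0+\sum_{i\in\Z/n\Z}\ \sum_{a,b\ge 1}
\Bigl(\prod_{\substack{0\le a'<a\\ 0\le b'<b}}p_{i+a'+b'k}\Bigr)
x_{i+a}x_{i+bk}\,\partial_i\wedge\partial_{i+a+bk}.
\end{equation}
This series is holomorphic on all of $\Omega$.
\end{prop}

\begin{proof}
Each product in \eqref{eq:formula} consists of at least $ab/n-n$ factors
$q$ and fewer than $n^2$ further factors $p_j$, which gives convergence.
Both sides are $T$-equivariant, so we may assume $\lambda=1$ and
$c_i=q^{\alpha_i}$, where fractional powers are computed from
$\varpi=q^{1/n}$; then every $p_i$ equals $\varpi$.

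Use the trivialization $z^{-\alpha_i}f_i$ near $z=1$. An endomorphism is
then a matrix satisfying $A_{ij}(qz)=A_{i+1,j+1}(z)$, in which $A_{ij}$ is
$z^\theta$ times a single-valued function, with $\theta$ the fractional
part of $(i-j)k'/n$. Put $G_\theta(y)=y^\theta/(y-1)$. The endomorphism
with polar part $N/\log z$ is given by
\begin{align*}
A_{ij}(z)&=\sum_{a\in\Z}N_{i+a,j+a}\,G_\theta(q^{-a}z)\qquad(i\ne j),\\
A_{ii}(z)&=\sum_{a\ge 0}N_{i+a,i+a}\,G_0(q^{-a}z)
+\sum_{a<0}N_{i+a,i+a}\,G_1(q^{-a}z)
-\sum_{a=0}^{n-1}\frac an N_{i+a,i+a}.
\end{align*}
(The difference equation for $A_{ii}$ follows from $G_1=G_0+1$ and
$\Tr N=0$.) The constant term of $G_\theta(e^u)$ at $u=0$ is $\theta-1/2$.
Expanding the terms with $a\ne 0$ in geometric series, we find
\begin{multline*}
A^0_{ij}=\saw{(i-j)k'/n}N_{ij}
+\delta_{ij}\sum_l\saw{(i-l)/n}N_{ll}\\
+\sum_{a,b\ge 1}\varpi^{ab}
\bigl(\delta_{j,i+bk}N_{i+a,j+a}-\delta_{i,j+bk}N_{i-a,j-a}\bigr).
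\end{multline*}
Substituting $N_{ij}=x_is'_j$ in $\sum_{i,j}s_iA^0_{ij}x_j$ gives
\eqref{eq:formula}.
\end{proof}

\begin{rem}
The kernel $A$ is Belavin's $r$-matrix, whose relation to Massey products
is due to Polishchuk \cite{Pol02}. The expansion of the theta function form
of $q_{n,k}$ to first order in $\varpi$ appears in \cite[Lem.~4.1]{Mat}.
The series \eqref{eq:formula} counts rectangles on a torus tiled by $n$
squares, in the spirit of \cite{LP}.
\end{rem}

For an $n$th root of unity $\zeta\ne 1$, the Fourier transform of $\beta$
is
\begin{equation}\label{eq:fourier}
\hat\beta(\zeta)=\sum_j\beta(j)\zeta^j
=\frac{\zeta^{k+1}-1}{(\zeta-1)(\zeta^k-1)}.
\end{equation}
Since $k+1<n$, this is nonzero when $\zeta$ is primitive. In particular,
$\beta$ has no nonzero period in $\Z/n\Z$.

\begin{prop}\label{prop:inv}
There are $G$-invariant polynomials $g_2$, $g_3$ on $R$, of degrees 4 and
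6, whose values on $\Pi(m)$ are the Weierstrass coefficients of
$(E,\omega)$ for every $m\in M$. They are independent of $k$ up to nonzero
constant factors.
\end{prop}

\begin{proof}
Given an element of $R$, use its divergence-free representative to define
an operator $\mathsf K$ on $\End(U)$ by
\[
\mathsf K(N)_{ia}=\sum_{j,b}\partial_a\partial_b\{x_i,x_j\}\,N_{bj}.
\]
Then $\Tr\mathsf K^w$ is an invariant polynomial of degree $w$. Its
pullback to $M$ is a function of $(E,\omega)$ of weight $w$, and by
Proposition \ref{prop:formula} this is a modular form whose value at the
cusp is $\Tr\mathsf K^w(\Pi^0)$. The spaces of modular forms of weights 4
and 6 are spanned by $g_2$ and $g_3$, so it suffices to show that this
value is nonzero for $w=4,6$.

The bivector $\Pi^0$ is divergence-free. Its operator $\mathsf K$
multiplies the off-diagonal entry $N_{ij}$ by $\beta(i-j)$, and acts on
diagonal matrices by convolution with $\beta$. As $\beta$ is real and odd,
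the eigenvalues $\hat\beta(\zeta)$ of this convolution are purely
imaginary. Thus
\[
\Tr\mathsf K^4=n\sum_j\beta(j)^4+\sum_\zeta|\hat\beta(\zeta)|^4>0,\qquad
\Tr\mathsf K^6=n\sum_j\beta(j)^6-\sum_\zeta|\hat\beta(\zeta)|^6.
\]
Let $\sigma=\sum_j\beta(j)^2$. The mean of $|\hat\beta|^2$ is $\sigma$ by
Parseval's identity, so $\sum|\hat\beta|^6\ge n\sigma^3$. On the other
hand, $\sum\beta^6<\sigma^3$ because at least two values of $\beta$ are
nonzero. Hence $\Tr\mathsf K^6<0$.
\end{proof}

\begin{rem}
For $k=1$, invariants of this kind were found by Fisher \cite{Fi}.
\end{rem}

We henceforth regard $g_2$, $g_3$ and $\Delta$ as polynomials on $R$.

\section{Degenerations of elliptic brackets}

A family of brackets may well have a limit when the corresponding family of
bundles has no reasonable limit; this is what happens in Section 5. We show
here that it cannot happen as long as $g_2$ and $g_3$ do not both tend to
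0.

We use two results of Luna. First, if a vector is fixed by a reductive
subgroup of $G$ with finite centralizer, then its $G$-orbit is closed
\cite{Lu75}. This applies to $\Pi^0$, which is fixed by $H$, and to every
FO bracket, which is fixed by a conjugate of $H$. Second, if $v\in R$ has
closed orbit and stabilizer $G_v$, then there is an equivariant holomorphic
retraction onto $G\cdot v\cong G/G_v$, defined on the preimage of an
analytic neighborhood of the image of $v$ in $R/\!/G$ \cite{Lu73}.

\begin{lem}\label{lem:stab}
An FO bracket has finite stabilizer in $G$, and $\Pi:M\to R$ is an
immersion with finite fibers. The stabilizer of $\Pi^0$ has identity
component $T$.
\end{lem}

\begin{proof}
By \cite[Thm.~B(iii)]{PR}, an FO bracket has a unique lift to a quadratic
Poisson bracket on $U$. A traceless linear vector field $\xi$ preserving
the bracket preserves this lift, and adding the wedge product of $\xi$ with
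the Euler field gives another lift. So $\xi=0$. Thus $\Pi$ is an immersion
with finite fibers on each $G$-orbit in $M$, and the transverse directions
are detected by $g_2$ and $g_3$.

The Lie algebra of the stabilizer of $\Pi^0$ contains that of $T$, so is
spanned by it together with root vectors. If $x_j\partial_i$ preserves
$\Pi^0$, then $\beta(i-l)=\beta(j-l)$ for all $l$, which is impossible
since $\beta$ has no period.
\end{proof}

Let $\hat M=G\times_T(\C^*\times\Omega)$. This is a complex manifold, the
open subset $q\ne 0$ maps to $M$ by $(g,\lambda,p)\mapsto g\cdot
m(\lambda,p)$, and the bracket extends to a holomorphic map
$\hat\Pi:\hat M\to R$. Put
\[
\mu_i=x_{i+1}x_{i+k}\,\partial_i\wedge\partial_{i+1+k},
\]
the coefficient of $p_i$ in \eqref{eq:formula}. The indices $i$ and $i+1+k$
are distinct from each other and from $i+1$ and $i+k$, so the $T$-weight of
$\mu_i$ is neither zero nor a root. These weights are also distinct: a
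coincidence would force $\{k+2,2k+1\}=\{1,k\}$ modulo $n$, whereas
$k+2\not\equiv 1,k$. Since multiples of the Euler field involve only roots
and the zero weight, the coefficient of $\mu_i$ is a well-defined linear
function on $R$.

\begin{lem}\label{lem:imm}
The map $\hat\Pi$ is an immersion at every point with $q=0$.
\end{lem}

\begin{proof}
At $(1,\lambda,0)$, the tangent space is
$\mathrm{Lie}(G)/\mathrm{Lie}(T)\oplus\C\oplus\C^n$. The first summand
injects into the root weight spaces of $R$ by Lemma \ref{lem:stab}, the
second maps onto $\C\Pi^0$, and the third maps onto the span of the
$\mu_i$. So the differential is injective there. The immersion locus is
open and $G$-stable, and if $q=0$, then the closure of $T\cdot p$ contains
0.
\end{proof}

\begin{prop}\label{prop:arc}
Let $\Pi_t\in R$ be holomorphic near $t=0$, with
$(g_2,g_3)(\Pi_0)\ne(0,0)$. Suppose that $\Pi_t=\Pi(m_t)$ for $t\ne 0$,
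where $m_t\in M$ is a holomorphic function of some root of $t$. Then $m_t$
is single-valued near 0, and one of the following holds.
\begin{enumerate}
\item[(a)] $\Delta(\Pi_0)\ne 0$, and $m_t$ extends holomorphically to
$t=0$.
\item[(b)] $\Delta(\Pi_0)=0$, and $m_t=g(t)\cdot m(\lambda(t),p(t))$ for a
holomorphic germ $(g,\lambda,p)$ in $G\times\C^*\times\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (a) and (b) after replacing $t$ by a sufficiently divisible
root.

In case (a), choose a holomorphic germ $m'_t$ in $M$ with the same
invariants $g_2$, $g_3$ as $m_t$. Then $m_t=h(t)m'_t$ for a holomorphic map
$h$ from the punctured disc to $G$. Let $\rho$ be Luna's retraction onto
the orbit of $\Pi(m'_0)$. It is defined at $\Pi_0$, since all invariant
polynomials take the same values on $\Pi_0$ and $\Pi(m'_0)$. Now
$\rho(\Pi_t)=h(t)\rho(\Pi(m'_t))$, and both values of $\rho$ converge. The
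stabilizer is finite, so $h(t)$ converges in $G$.

In case (b), the curve has multiplicative reduction, so
$m_t=h(t)\cdot m(\lambda(t),(\varpi(t),\dots,\varpi(t)))$ with $\lambda$ a
holomorphic unit and $\varpi(0)=0$. After rescaling we may assume
$\lambda=1$. Let $N$ be the stabilizer of $\Pi^0$, and $\rho$ the
retraction onto $G/N$. The bracket $\Pi(\varpi,\dots,\varpi)$ is fixed by
$H$ and tends to $\Pi^0$. The base point of $G/N$ is an isolated fixed
point of $H$, because $H$ has no invariants in $\mathrm{Lie}(G)$. Hence
$\rho(\Pi(\varpi,\dots,\varpi))$ is the base point for small $\varpi$, and
$h(t)N=\rho(\Pi_t)$ extends holomorphically to $t=0$. Since $N$ has
identity component $T$, we can write $h=g\tau$, where $g$ is holomorphic at
0 and $\tau$ maps the punctured disc to $T$. Put
$p=\tau\cdot(\varpi,\dots,\varpi)$. Then $\Pi(p)=g^{-1}\Pi_t$ is bounded.
The coefficient of $\mu_i$ in $\Pi(\varpi,\dots,\varpi)$ is
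$\varpi(1+O(\varpi))$, so its coefficient in $\Pi(p)$ is
$p_i(1+O(\varpi))$. Each $p_i$ is therefore bounded, and so holomorphic at
0.

We thus have a germ in $M$ or $\hat M$, holomorphic in a root of $t$, whose
image in $R$ is holomorphic in $t$. By Lemmas \ref{lem:stab} and
\ref{lem:imm}, the map to $R$ is an embedding near the limit point, so the
germ is itself holomorphic in $t$. In case (b), we finally lift it through
the principal $T$-bundle $G\times\C^*\times\Omega\to\hat M$.
\end{proof}

\begin{cor}\label{cor:closed}
Any member of an FO-subspace with $\Delta\ne 0$ is an FO bracket.
\end{cor}

\begin{proof}
Join it by a line to a general member, choose a branch of the preimage of
that line in $M$, and apply (a).
\end{proof}

It remains to interpret case (b) geometrically. Call a rank $n$ bundle
$\sH$ on a cycle of rational curves {\em balanced} if its pullback to the
connected \'etale cover of degree $n$ is a sum of line bundles $L_i$ of
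equal degree, such that
\[
\bigl|\deg(L_i|_Z)-\tfrac1n\deg(\sH|_Z)\bigr|<1
\]
for every proper connected subcurve $Z$ of the cover. This property is
unaffected by twisting $\sH$ by a line bundle. The following construction
is a version in families of the known description of simple bundles on
cycles \cite{BDG}.

\begin{lem}\label{lem:extend}
In case (b), the projective bundle and its framing extend to the minimal
regular model of the curve. The extension is the projectivization of a
bundle whose restriction to the special fiber is simple and balanced.
\end{lem}

\begin{proof}
We may take $g=1$. Let $\nu=\ord q$. The model is the quotient by $q^\Z$ of
a smooth surface whose special fiber is an infinite chain of curves $C_j$,
with $z$ of order $j$ along $C_j$. The zero section meets $C_0$.

Choose $y_1,\dots,y_\nu\in\{0,1/n,\dots,(n-1)/n\}$ so that exactly $\ord
p_i$ of them are congruent to $-\alpha_i$ modulo 1, and extend the sequence
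to $\Z$ by $y_{j+\nu}=y_j-k'/n$. Define integers $h_i(j)$ by
\[
h_i(0)=0,\qquad h_i(j)-h_i(j-1)=\lfloor\alpha_i+y_j\rfloor.
\]
Then $h_0(\nu)=0$, and $h_i(\nu)-h_{i+k}(\nu)=\ord p_i$ for $i\ne 0$.
Normalizing $c_0=1$, we see from \eqref{eq:p} that $\ord c_i=h_i(\nu)$.
Since $\lfloor\alpha_i+y_{j+\nu}\rfloor=
d_i+\lfloor\alpha_{i+1}+y_j\rfloor$, it follows that
\[
h_i(j+\nu)=\ord c_i+d_ij+h_{i+1}(j)
\]
for all $j$. This says that \eqref{eq:diff} is a descent datum for
$\bigoplus_iL_i$, where $L_i=\sO(-\sum_jh_i(j)C_j)$. We obtain an extension
of $\sH$, and the framing extends since $h_i(0)=0$.

The degree of $L_i$ on $C_a\cup\dots\cup C_{b-1}$ is
$\lfloor\alpha_i+y_a\rfloor-\lfloor\alpha_i+y_b\rfloor$. Its average over
$i$ is $y_a-y_b$, from which it differs by less than 1, with equality of
the two when $b-a=n\nu$. So the special fiber is balanced.

Finally, let $i\ne l$. The sequence
$\lfloor\alpha_i+y_j\rfloor-\lfloor\alpha_l+y_j\rfloor$ is periodic in $j$,
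and takes exactly two consecutive values, since the $y_j$ run through all
of $\frac1n\Z/\Z$. So the degrees of $L_i\otimes L_l^{-1}$ on the $C_j$ are
$0$ and $\pm1$, with the nonzero degrees alternating and occurring
infinitely often in both directions. A section on the chain vanishes on the
components of degree $-1$. Between two of those lies a chain with one
component of degree 1 and the others of degree 0, and a section vanishing
at both ends of such a chain is zero. An endomorphism of $\sH$ on the
special fiber is thus diagonal with constant entries, and \eqref{eq:diff}
makes those entries equal.
\end{proof}

\section{Pencils from del Pezzo surfaces}

We begin with a necessary condition for a pencil to come from a surface.

\begin{lem}\label{lem:nonconst}
Let $Y$ be a smooth projective surface with $\sO_Y$ exceptional, and let
$\pi,\pi'\in H^0(Y,-K_Y)$ be independent, with $\pi$ cutting out a smooth
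curve. Then the Weierstrass coefficients $g_2$, $g_3$ attached to
$\pi+t\pi'$ are not both constant in $t$.
\end{lem}

\begin{proof}
The curve is connected since $H^1(K_Y)=0$. Blowing up the base points gives
a relatively minimal genus 1 fibration on which $-K$ is the fiber class. By
Noether's formula its Euler number is 12, and thus so is that of its
Jacobian fibration. If $g_2$ and $g_3$ were constant, the Jacobian
fibration would be a product.
\end{proof}

By Proposition \ref{prop:inv}, it follows that \eqref{eq:kappa} is
injective whenever $Y$ has a smooth anticanonical curve.

The Hecke description gives a second way to obtain pencils from surfaces.
Let $X$ be a weak del Pezzo surface of degree 1, and let $o$ be the base
point of $|-K_X|$, which is a smooth point of every member. Let $\sH$ be an
exceptional bundle on $X$ of rank $n$ with $-K_X\cdot c_1(\sH)\equiv
k'\pmod n$, and fix an isomorphism $\P(\sH_o)\cong\P$. Both $\sEnd_0(\sH)$
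and $\sEnd_0(\sH)(K_X)$ have no cohomology, so the same is true of the
restriction of $\sEnd_0(\sH)$ to any anticanonical curve. The formula of
Lemma \ref{lem:hecke} therefore defines a regular map
$H^0(X,-K_X)\setminus\{0\}\to R$. Being homogeneous of degree 1, it is
linear. By Lemma \ref{lem:nonconst}, its image is an FO-pencil
$\ell(X,\sH)$.

\begin{thm}\label{thm:main}
Let $\ell\subset R$ be a 2-dimensional subspace such that $g_2$ and $g_3$
have no common zero on $\P(\ell)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\ell$ is an FO-pencil of type $q_{n,k}$.
\item[(ii)] $\ell=\ell(X,\sH)$ for some $X$ and $\sH$ as above.
\item[(iii)] $\ell=\kappa(H^0(Y',-K_{Y'}))$ for an exceptional pair
$(\sO_{Y'},V)$ on a rational elliptic surface $Y'$, with $V$ a bundle of
rank $k$ and degree $n$.
\end{enumerate}
In (ii), one can take $X$ to be the surface with anticanonical model
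$y^2=4x^3-(g_2|_\ell)\,x-g_3|_\ell$.
\end{thm}

\begin{proof}
We already know that (ii) and (iii) imply (i), so assume (i). The group
$\C^*$ acts freely on $M$ by rescaling $\omega$. Choose a component of the
preimage of $\P(\ell)$ in $M/\C^*$ which dominates $\P(\ell)$, and let $B$
be its smooth projective model. By Proposition \ref{prop:arc}, the finite
map $B\to\P(\ell)$ is everywhere unramified, and is therefore an
isomorphism. We obtain a family of framed data over the locus $\Delta\ne 0$
in $\ell$.

Let $f:Y\to\P(\ell)$ be the minimal resolution of the Weierstrass fibration
with coefficients $g_2|_\ell$, $g_3|_\ell$. It is a rational elliptic
surface with semistable fibers, and contracting its zero section $e$ gives
the surface $X$ of the statement. By Lemma \ref{lem:extend}, the projective
bundle $\sP$ extends over $Y$, with $\sP|_e\cong\P\times e$. We have
$H^2(Y,\sO_Y)=H^3(Y,\Z)=0$, so $H^2(Y,\sO_Y^*)=0$, and $\sP=\P(\sH)$ for a
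holomorphic, hence algebraic, vector bundle $\sH$. After twisting by a
multiple of the fiber class, $\sH|_e$ is trivial, so $\sH$ descends to $X$.
On every fiber, $\sEnd_0(\sH)$ has no sections and has Euler characteristic
0. Thus $Rf_*\sEnd_0(\sH)=0$, and $\sH$ is exceptional. By construction,
$\ell(X,\sH)=\ell$, proving (ii).

For (iii), note that $R\Hom_Y(\sO_e,\sH)$ is dual to a shift of
$R\Gamma(e,\sH^\vee|_e(-1))=0$, so $(\sH,\sO_e)$ is an exceptional pair on
$Y$. Twist both members by a line bundle so that $h=\det\sH$ becomes ample,
and call the second member $\mathcal E$. Let $d$ be the fiber degree of
$h$, and put $b=(1-kd)/n\in\Z$.

The restriction of $\sH^\vee$ to every fiber is $h$-semistable, with ratio
$-1/n$ between Euler characteristic and $h$-degree of the support. Indeed,
on a singular fiber this may be checked on the \'etale cover of degree $n$.
The largest subsheaf of $L_i^{-1}$ supported on a proper connected subcurve
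$Z$ has Euler characteristic $-\deg(L_i|_Z)-1$, which is less than
$-\deg(h|_Z)/n$ since $\sH$ is balanced.

Let $Y'\to\P(\ell)$ be the component of the relative moduli space of
$h$-stable sheaves on the fibers which contains the bundles of rank $k$ and
degree $b$ on smooth fibers. Since $b$ is prime to $kd$, a theorem of
Bridgeland \cite{Br} says that this is a fine moduli space and a smooth
elliptic surface, and that the universal sheaf $\mathcal U$ defines an
equivalence $\Psi:D^b(Y)\to D^b(Y')$ over $\P(\ell)$. In particular
$-K_{Y'}$ is the fiber class. For $y\in Y'$ we have $b/kd>-1/n$, so
\[
H^1(\mathcal U_y\otimes\sH)=\Hom(\mathcal U_y,\sH^\vee|_{F})^*=0,
\qquad\chi(\mathcal U_y\otimes\sH)=kd+nb=1,
\]
where $F$ is the fiber supporting $\mathcal U_y$. Thus $\Psi(\sH)$ is a
line bundle. The section $e$ meets each fiber in a smooth point, where
$\mathcal U_y$ is locally free on $F$, so $\Psi(\mathcal E)$ is a bundle of
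rank $k$. With $V=\Psi(\mathcal E)\otimes\Psi(\sH)^{-1}$, we obtain an
exceptional pair $(\sO_{Y'},V)$, and $Y'$ is rational by Castelnuovo's
criterion. On each smooth fiber this pair is derived equivalent to
$(\sH,\sO_o)$, so it gives the same brackets.
\end{proof}

\begin{rem}
Equivalences over the base of a rational elliptic surface are used in
\cite[\S5]{Ra} to pass between exceptional pairs on that surface and
exceptional bundles on the del Pezzo surface of degree 1. The bundles of
rank at most 9 are classified there, which makes (ii) explicit for
$n\le 9$.
\end{rem}

\section{Pencils without surfaces}

We now show that Theorem \ref{thm:main} fails without the hypothesis on
$g_2$ and $g_3$. The idea of the first construction is to find unipotent
subgroups of $G$ whose orbits in $R$ are linear. These are supplied by
zeros of the bracket at which the conormal Lie algebra has a center.

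\begin{lem}\label{lem:unip}
Let $\Pi\in R$ vanish at a point $x$. Choose an affine chart centered at
$x$, with Euler field $\mathsf e$, and let $s$ be a linear function which
is a Casimir of the linear part of $\Pi$. Then $\xi=s\,\mathsf e$ extends
to a vector field on $\P$, and $\mathcal L_\xi^2\Pi=0$.
\end{lem}

\begin{proof}
The flow of $\xi$ is $y\mapsto y/(1-ts(y))$, which is projective linear.
Any element of $R$ has coefficients of degree at most 3 in the chart, so
$\Pi=\Pi_1+\Pi_2+\Pi_3$, with $\Pi_j$ of degree $j$. The operator
$\mathcal L_\xi$ raises degrees by 1 and preserves $R$, so
$\mathcal L_\xi^2\Pi=\mathcal L_\xi^2\Pi_1$. If $\Theta$ is a bivector of
degree $j$ whose contraction with $ds$ vanishes, then
$\mathcal L_\xi\Theta=s\mathcal L_{\mathsf e}\Theta=(j-2)s\Theta$. Hence
$\mathcal L_\xi\Pi_1=-s\Pi_1$ and $\mathcal L_\xi(s\Pi_1)=0$.
\end{proof}

\begin{thm}\label{thm:large}
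Let $c=\gcd(n,k+1)$, and suppose that $l=c^2/n$ is an integer greater than
1. Then every FO bracket $\Pi$ of type $q_{n,k}$ lies in an FO-subspace
$\Lambda$ of dimension $l$ with the following property: no two independent
FO brackets in $\Lambda$ span a pencil coming from a surface.
\end{thm}

\begin{proof}
Put $d=n/c$, so that $c=ld$ and $n=ld^2$. We also have $\gcd(n,k'+1)=c$, so
$k'+1=ca$ with $a$ prime to $d$. Choose pairwise nonisomorphic stable
bundles $S_1,\dots,S_l$ of rank $d$ and degree $a$ on the curve $E$ of
$\Pi$, and define $\sH$ by the evaluation sequence
\[
0\to\sH\to\bigoplus_{i=1}^lS_i\otimes\Hom(S_i,\sO_o)\to\sO_o\to 0.
\]
Then $\sH$ has rank $n$ and degree $k'$. The $S_i$ are mutually orthogonal,
so $\sH[1]$ is the image of $\sO_o$ under the composite of the spherical
twists in the $S_i$. It follows that $\sH$ is simple, hence stable, and we
may take it to be the bundle defining $\Pi$. The sequence gives a point
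$x\in\P$ with $\sH_x\cong\bigoplus_iS_i^{\oplus d}$.

We claim that $\Pi$ vanishes at $x$. An endomorphism $A$ of $\sH_x$ is a
meromorphic endomorphism of $\sH$ with polar part $x\otimes s'/u$, and
$s'(x)=0$ by the residue theorem applied to $\Tr A$. Since $A$ preserves
$\sH_x$, we have $A^0x\in\C x$, so $s'$ is in the kernel of $\Pi_x$ by
Lemma \ref{lem:hecke}. The map $A\mapsto s'$ has only the scalars as
kernel, and $\dim\End(\sH_x)=ld^2=n$. So it maps onto $x^\perp$, proving
the claim.

For $y$ near $x$, the bundle $\sH_y$ is semistable. The determinants of its
stable constituents form a divisor of degree $ld$ on $\Pic^a(E)$, depending
holomorphically on $y$. Let $F_i(y)$ be the sum, in a flat local
coordinate, of the $d$ points of this divisor near $\det S_i$. The $F_i$
are Casimirs of $\Pi$, because the isomorphism class of $\sH_y$ is constant
along symplectic leaves \cite{FO,Pol98}. (Explicitly, for $A$ as in Lemma
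\ref{lem:hecke} and $\epsilon^2=0$, the map $1+\epsilon A$ is an
isomorphism $\sH_{y-\epsilon A^0y}\cong\sH_y$.) Since $\Pi$ vanishes at
$x$, the differentials $dF_i(x)$ are Casimirs of the linear part of $\Pi$.

Now move the $S_i$ while keeping the product of their determinants fixed.
This does not change $\det\sH$, and so does not change $\sH$. We obtain an
$(l-1)$-parameter family of points through $x$, along which the $F_i$ vary
freely subject to having constant sum. So the span of the $dF_i(x)$
contains a subspace $Z$ of dimension $l-1$.

For $s\in Z$, let $\xi_s$ be the vector field of Lemma \ref{lem:unip}. Then
\[
\Pi+\mathcal L_{\xi_s}\Pi=\exp(\mathcal L_{\xi_s})\Pi
\]
lies in the $G$-orbit of $\Pi$. By Lemma \ref{lem:stab}, these brackets
form an affine space of dimension $l-1$. It consists of FO brackets, so
does not contain 0, and its linear span $\Lambda$ is an FO-subspace of
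dimension $l$. The polynomials $g_2$ and $g_3$ are constant on the affine
space, so $\Delta$ vanishes on the parallel hyperplane of $\Lambda$. Thus
any two independent FO brackets in $\Lambda$ can be rescaled to lie in the
affine space, and $g_2$, $g_3$ are then constant on the line joining them.
By Lemma \ref{lem:nonconst} and Proposition \ref{prop:inv}, they do not
come from a surface, whatever the rank of $V$.
\end{proof}

Taking $(n,k)=(4l,2l-1)$ gives the following.

\begin{cor}
There are two compatible FO brackets of type $q_{8,3}$ on $\P^7$ which do
not come from a surface. For every $l\ge 2$, there is an FO-subspace of
dimension $l$ on $\P^{4l-1}$.
\end{cor}

\begin{rem}
The conormal Lie algebra at any point $x$ is $\End(\sH_x)/\C$; see
\cite{MP1} for $k=1$ and \cite{GM} in general. In the proof it is
$\mathfrak{gl}_d^{\,l}/\C$, and $Z$ is its center.
\end{rem}

The Weierstrass fibrations of these pencils are not minimal, and one might
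hope that this is the only obstruction. The next examples have minimal
Weierstrass fibrations, with two fibers of type $I_0^*$.

\begin{thm}\label{thm:invol}
Suppose that $k^2\equiv 1\pmod n$ and $\gcd(n,k+1)\ge 3$. Then every FO
bracket $\Pi$ of type $q_{n,k}$ is a sum $\Pi_++\Pi_-$ of independent
bivectors such that $a\Pi_++b\Pi_-$ is an FO bracket whenever $ab\ne 0$,
with invariants $(ab)^2g_2(\Pi)$ and $(ab)^3g_3(\Pi)$. This pencil does not
come from a surface.
\end{thm}

\begin{proof}
We may assume $\Pi=\Pi(\varpi,\dots,\varpi)$. Let $\iota$ be the involution
$x_i\mapsto x_{-ki}$. It negates $\Pi^0$, since $\beta(-kj)=-\beta(j)$. It
takes the term of \eqref{eq:formula} indexed by $(i,a,b)$ to the negative
of the term indexed by $(-ki-ak-b,\,b,\,a)$. Hence $\iota\Pi=-\Pi$.

Let $\gamma_v$ act by $v$ on the $(-1)$-eigenspace of $\iota$ and trivially
on the other, so that $\gamma_{-1}=\iota$. The weights of this
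one-parameter group on $R$ lie between $-2$ and 2, and only odd weights
occur in $\Pi$. So $\gamma_v\Pi=v\Pi_++v^{-1}\Pi_-$, and both terms are
nonzero because $\Delta(\Pi)\ne 0$. We then have
$a\Pi_++b\Pi_-=\sqrt{ab}\,\gamma_v\Pi$ with $v=\sqrt{a/b}$, which gives
the first claim.

Suppose that the pencil comes from a surface. Then for small $b\ne 0$ there
is a single-valued holomorphic family of framed data $m(b)$ (of some type
$q_{n,\tilde k}$) with brackets $\Pi_++b\Pi_-$. Apply $\gamma_v$ to the
framing of $m(v^2)$ and multiply its differential by $v$. The result has
bracket $\Pi$, so is independent of $v$ by Lemma \ref{lem:stab}. Comparing
$v$ with $-v$, we find that $\iota$ is induced by an automorphism of $\sP$
covering $-1$ on $E$. Such an automorphism acts on
$\Pic^0(E)[n]$ by inversion. As $H$ is its own centralizer, it follows that
$\iota$ is conjugate in $G$ to a map $x_i\mapsto\zeta^ix_{j-i}$. The matrix
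of such a map has determinant of modulus 1 and trace of modulus at most 2.
But the permutation matrix $\iota$ has trace $\gcd(n,k+1)\ge 3$, a
contradiction.
\end{proof}

\section{Maximal subspaces}

To study a larger FO-subspace $\Lambda$, we fix an FO bracket
$\Pi\in\Lambda$, with curve $(E,\omega)$, and consider the projective space
$\P(\Lambda/\C\Pi)$ of pencils through it. Each such pencil gives a pair of
binary forms $g_2(u\Pi+t\Pi')$, $g_3(u\Pi+t\Pi')$ with prescribed values at
$t=0$, well defined up to replacing $\Pi'$ by $a\Pi'+b\Pi$. Call the pair
{\em trivial} if it is independent of $t$ for some choice of $\Pi'$.

The nontrivial pairs, up to these substitutions, are the nontrivial
filtered deformations of the degree 1 homogeneous coordinate ring of $E$.
They form a weighted projective space
\[
\mathcal W=\P(1,2,2,3,3,4,4,5,6)
\]
of dimension 8, whose points correspond to weak del Pezzo surfaces $X$ of
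degree 1 with an anticanonical section cutting out $(E,\omega)$; see
\cite[\S2]{Ra}. Let $L$ be the lattice $K_X^\perp\subset\Pic(X)$, of type
$E_8$, and let $W$ be its Weyl group. Restricting line bundles to $E$
defines the period map
\begin{equation}\label{eq:period}
\mathcal W\to\Hom(L,E)/W,
\end{equation}
which is an isomorphism of varieties \cite{Lo76,Lo78,Me}; see also
\cite[\S6]{Ra}.

\begin{lem}\label{lem:count}
Only countably many semistable FO-pencils through $\Pi$ have a given image
in $\mathcal W$.
\end{lem}

\begin{proof}
The image determines $X$ and the anticanonical section corresponding to
$\Pi$. By Theorem \ref{thm:main}, the pencil is $\ell(X,\sH)$. There are
countably many exceptional bundles $\sH$ on $X$, since they are rigid. For
each of them, Lemma \ref{lem:stab} leaves finitely many framings for which
the given section has bracket $\Pi$.
\end{proof}

\begin{cor}\label{cor:ten}
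An FO-subspace containing a semistable pencil has dimension at most 10.
\end{cor}

\begin{proof}
Choose $\Pi$ in that pencil with $\Delta(\Pi)\ne 0$. By Corollary
\ref{cor:closed}, every pencil in $\Lambda$ through $\Pi$ is an FO-pencil.
The semistable ones form a dense open subset of $\P(\Lambda/\C\Pi)$, which
maps to $\mathcal W$ with countable fibers. So $\dim\Lambda-2\le 8$.
\end{proof}

The bound is attained by the spaces coming from exceptional pairs on
$\P^2$. For a given surface, we get a sharper result by keeping track of
the periods.

\begin{thm}\label{thm:max}
Let $(\sO_Y,V)$ be an exceptional pair on a del Pezzo surface $Y$ of degree
$d\ge 2$, with $V$ a bundle of rank $k$ and degree $n>k+1$. Then
$\Lambda_0=\kappa(H^0(Y,-K_Y))$ is a maximal FO-subspace if and only if
there is no $(-1)$-curve on $Y$ orthogonal to $c_1(V)$.
\end{thm}

\begin{proof}
If there is such a curve, then $V$ descends to the blowdown by
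\cite[Cor.~3.2]{KO}. The blowdown has more anticanonical sections, and
$\kappa$ is injective, so $\Lambda_0$ is not maximal.

Suppose that there is no such curve, but that $\Lambda_0$ is properly
contained in an FO-subspace $\Lambda$. By Corollary \ref{cor:closed}, we
may assume $\dim\Lambda=d+2$. Let $\Pi=\kappa(\pi)$ for a general section
$\pi$, let $C\subset Y$ be its curve, and let $m_0\in M$ be the
corresponding framed datum. Write $P=\P(\Lambda/\C\Pi)\cong\P^d$, and let
$P_0\subset P$ be the hyperplane of pencils in $\Lambda_0$. Let
$P^\circ\subset P$ be the open set of pencils on which $\Delta$ has 12
distinct zeros. These pencils are semistable. A general anticanonical
pencil on $Y$ has 12 irreducible nodal members, so $P^\circ$ meets $P_0$.

\smallskip
{\em The monodromy fixes a class modulo $n$.} The equivariant quasi-finite
map $M\to\Pi(M)$ is a finite \'etale cover over the preimage of a dense
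open subset $O$ of the $(g_2,g_3)$-plane, which we may take stable under
rescaling. As the $j$-invariant is nonconstant on $\Lambda_0$, we may
assume that $\Pi$ lies over $O$. For $\ell\in P^\circ$, run the proof of
Theorem \ref{thm:main} with the component through $m_0$. We obtain a
surface $X_\ell$, a bundle $\sH_\ell$, and a homomorphism
\[
v_\ell:K_{X_\ell}^\perp\to\Z/n\Z,\qquad
\alpha\mapsto\alpha\cdot c_1(\sH_\ell),
\]
which is a topological invariant of the projective bundle. All fibers of
the elliptic surface are irreducible, so any $\alpha\in K_{X_\ell}^\perp$
is represented by a cycle avoiding the finitely many fibers not lying over
$O$. Away from those fibers, the projective bundle varies continuously with
$\ell$, by homotopy lifting. Hence $v_\ell$ is locally constant.

Fix $\ell_0\in P^\circ\cap P_0$, identify $L$ with
$K_{X_{\ell_0}}^\perp$, and put $v=v_{\ell_0}$. The monodromy group of
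$P^\circ$ on $L$ is a subgroup of $W=\mathrm O(L)$ fixing $v$. Since $L$ is
unimodular, $v$ may be viewed as an $n$-torsion point of
$(L\otimes\mathbb R)/L$. Its stabilizer is then the image of a point
stabilizer in the affine Weyl group, so is generated by reflections. It is
therefore the Weyl group $W(\Phi)$ of
\[
\Phi=\{\text{roots }\alpha\in L:v(\alpha)=0\}.
\]

{\em Computation of $\Phi$.} The elliptic surface of $\ell_0$ is the blowup
$\tilde Y$ of $Y$ in the base points of the pencil. Let $e_1,\dots,e_d$ be
the exceptional curves and $F$ the fiber class, so that $L=F^\perp/\Z F$;
this is also $\Pic^0$ of the generic fiber. For a pair $(A,B)$ of objects
on $\tilde Y$, consider the classes $a\in K_0(\tilde Y)$ of rank 0 and
fiber degree 0 with $\chi(A,a)=\chi(B,a)=0$, and let $L(A,B)\subset L$ be
the group of their first Chern classes. The relative Fourier--Mukai
transforms act as $\pm 1$ on $\Pic^0$ of the generic fiber, so they do not
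change $L(A,B)$. One of them takes $(\sO,V)$ to $(\sH_{\ell_0},\sO_e)$. For
a class $a$ of rank 0, we have
$\chi(A,a)=\operatorname{rank}(A)\chi(a)-c_1(A)\cdot c_1(a)$. It follows
that $L(\sH_{\ell_0},\sO_e)=\ker v$, and that $L(\sO,V)$ is the image of
$\langle F,c_1(V)\rangle^\perp$.

The elements of $\Phi$ are thus represented by the classes
$D+\sum_im_ie_i$ of square $-2$ orthogonal to $F$, with $D\in\Pic(Y)$ and
$D\cdot c_1(V)=0$. By Riemann--Roch, the conditions $\chi(V,V)=1$ and
$\chi(V,\sO_Y)=0$ give $c_1(V)^2=k(n-k)-1>0$. So either $D=0$ or $D^2<0$,
by the Hodge index theorem. If $D=0$, the root is $e_i-e_j$. If $D^2=-2$,
then all $m_i$ vanish. If $D^2=-1$, then a single $m_i$ is $\pm 1$ and the
others vanish, so $K_Y\cdot D=\pm 1$; one of $\pm D$ is then a
$(-1)$-curve, contrary to hypothesis. Thus $\Phi$ is the orthogonal union
of $\{e_i-e_j\}$ and a set of roots pulled back from $Y$. In particular,
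$W(\Phi)$ preserves the orthogonal complement $L'\subset L$ of the
$e_i-e_j$, which has corank $d-1$. Since $\sum_ie_i\equiv -K_Y$ modulo $F$,
the lattice $L'$ is the image of $K_Y^\perp\subset\Pic(Y)$.

\smallskip
{\em Conclusion.} Let $P'\subset P$ be the open set of pencils with
nontrivial Weierstrass data. It contains $P^\circ$, and it contains all of
$P_0$ by Lemma \ref{lem:nonconst}. We have a morphism
$P'\to\mathcal W\cong\Hom(L,E)/W$. By the first step, it lifts over
$P^\circ$ to a holomorphic map
\[
\psi:P^\circ\to\Hom(L,E)/W(\Phi),
\]
and since the target is finite over $\mathcal W$, the lift extends to $P'$.
Consider the composite $\psi'$ of $\psi$ with the projection to
$\Hom(L',E)/W(\Phi)$. For a pencil in $P_0\cap P^\circ$, its value is the
restriction map $K_Y^\perp\to\Pic^0(C)$, which does not depend on the
pencil. So $\psi'$ is constant on $P_0$.

Any hyperplane near $P_0$ lies in $P'$ and is mapped by $\psi'$ into an
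affine open set, so is also contracted. As $d\ge 2$, it meets $P_0$. Hence
$\psi'$ is constant on an open set, and so everywhere. The image of $\psi$
therefore lies in one fiber of the projection, which has dimension $d-1$.
But $\dim P^\circ=d$, and $\psi$ has countable fibers on $P^\circ$ by Lemma
\ref{lem:count}. This is a contradiction.
\end{proof}

\begin{rem}
In particular, each of the 5-dimensional spaces constructed in \cite{PR}
from quartic del Pezzo surfaces is a maximal FO-subspace, unless its bundle
comes from a del Pezzo surface of higher degree.
\end{rem}

\end{document}
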